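# Lipschitz regularity for vectorial almost-minimizers: no sign condition, bounded Borel potentials, and the optimal gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that almost-minimizers of weakly coupled Bernoulli functionals with $p$-growth or Orlicz growth are locally Lipschitz, with no sign condition, whenever the gauge satisfies $\int_0^1\sqrt{\omega(r)}\,dr/r<\infty$. This condition is optimal. Each component may also carry an arbitrary bounded Borel potential $F_i(u_i)$. In contrast, a bounded potential coupling two components can produce a non-Lipschitz minimizer. For the Bernoulli functional we prove Lipschitz regularity up to the boundary of $C^{1,\mathrm{Dini}}$ domains for all $1<p<\infty$.

## 1. Introduction

### 1.1. Previous results

Let $D\subset\mathbb R^n$ be open, $n\ge2$, and
$$J_p(\mathbf u;U)=\int_U\sum_{i=1}^m|\nabla u_i|^p+\lambda\chi_{\{\mathbf u\neq0\}} .$$
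Bayrami, Fotouhi and Shahgholian [BFS] considered almost-minimizers of $J_p$ with nonnegative components and gauge $\omega(r)=\kappa r^\beta$. They proved local Lipschitz regularity for $1<p<\infty$. They also proved Lipschitz regularity up to the boundary for $p\ge2$, with $C^{1,\alpha}$ domain and data. Scalar results are in [DT, DS, DFFV, dSSV].

The strongest extensions I know are those of Pontes, da Silva and Yang to Orlicz growth, again for nonnegative components and power gauges. Their interior theorem [PSY1] requires the two growth exponents to be close, or $\beta$ to be large. Their boundary theorem [PSY2] requires superquadratic growth and a lower bound on $\beta$.

The following is known without a sign condition.

- For $p=2$, David and Toro [DT] treat scalar two-phase almost-minimizers with power gauges, using a monotonicity formula; see also [BMPV]. They raise the question of Dini-type gauges.
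- For $p\ne2$, Lipschitz regularity holds for scalar two-phase minimizers [DK, BF] and viscosity solutions [FL].
- De Philippis, Hirsch and Nahon [DHN] prove optimal regularity for local minimizers of vectorial and higher-order Bernoulli functionals, where the classical tools, including the monotonicity formula, are unavailable.

### 1.2. Setting

Fix $1<p_-\le2\le p_+<\infty$, $\nu\ge1$ and $\Lambda>0$. We call $(f,G)$ an *elliptic pair* if the following two conditions hold.

First, $G\in C^1[0,\infty)\cap C^2(0,\infty)$, $G(0)=G'(0)=0$, and for $t>0$
$$G'(t)>0,\qquad p_--1\le \frac{tG''(t)}{G'(t)}\le p_+-1. \tag{1.1}$$
Second, $f\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$, $f(0)=0$, $Df(0)=0$, and
$$\nu^{-1}\frac{G(|\xi|)}{|\xi|^2}\,\mathrm{Id}\le D^2f(\xi)\le\nu\frac{G(|\xi|)}{|\xi|^2}\,\mathrm{Id}. \tag{1.2}$$
For suitable $\nu$, this includes $f=G(|\cdot|)$ for every $G$ as in (1.1).

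When a general potential is present we also assume:

**(U)** For each $\varepsilon>0$ there is $\delta>0$ such that, for $\xi\neq0$ and $1\le\tau\le1+\delta$,
$$(1-\varepsilon)D^2f(\xi)\le\tau^2D^2f(\tau\xi)\le(1+\varepsilon)D^2f(\xi).$$

This holds for positively homogeneous $f$, such as $|\xi|^p$, and for $|\xi|^p+|\xi|^q$.

We consider
$$\mathcal J(\mathbf u;U)=\int_U\sum_{i=1}^m\big(f_i(\nabla u_i)+F_i(x,u_i)\big)+Q\big(x,\{i:u_i(x)\ne0\}\big)\,dx .$$
A *gauge* is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$. Our standing assumptions are:

- Each $(f_i,G_i)$ is an elliptic pair. Either $F_i\equiv0$ or $f_i$ satisfies (U).
- $F_i:\overline D\times\mathbb R\to[0,\Lambda]$ is Borel, and $|F_i(x,s)-F_i(y,s)|\le\Lambda\,\omega(|x-y|)$. No regularity in $s$ is assumed.
- $Q(x,I)\in[0,\Lambda]$ is measurable in $x$, and $Q(x,I)\le Q(x,I')$ when $I\subset I'\subset\{1,\dots,m\}$.

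A map $\mathbf u$ with $u_i\in W^{1,G_i}_{\rm loc}(D)$ is an *$\omega$-minimizer* if
$$\mathcal J(\mathbf u;U)\le(1+\omega(r))\,\mathcal J(\mathbf v;U)+\Lambda\,\omega(r)|U| \tag{1.3}$$
whenever $U=B_r(x_0)\Subset D$ and $v_i\in u_i+W_0^{1,G_i}(U)$ for all $i$.

This contains the almost-minimizers of [BFS, PSY1, PSY2]. Restricting to nonnegative competitors there makes no difference, because taking positive parts does not increase those functionals.

We write $\langle g\rangle_U=|U|^{-1}\int_Ug$.

### 1.3. Results

**Theorem A (interior).** *Assume*
$$\int_0^1\frac{\sqrt{\omega(r)}}r\,dr<\infty. \tag{D}$$
*Then every $\omega$-minimizer is locally Lipschitz. If $B_R\Subset D$ and $R\le R_0$, then*
$$\operatorname*{ess\,sup}_{B_{R/2}}\sum_iG_i(|\nabla u_i|)\le C\Big(\Lambda+\Big\langle\sum_iG_i(|\nabla u_i|)\Big\rangle_{B_R}\Big).$$
*Here $C$ depends only on $n,m,p_\pm,\nu$ and the function $\delta(\varepsilon)$ in (U). The radius $R_0$ depends also on $\omega$.*

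For the boundary result, let $D$ be bounded and let $\sigma$ be nondecreasing. Assume there is $r_*>0$ such that, for each $z\in\partial D$, after a rigid motion taking $z$ to $0$,
$$D\cap B_{r_*}=\{x_n>\gamma(x')\}\cap B_{r_*},\qquad \gamma\in C^1,\quad\gamma(0)=0,\quad|\nabla\gamma(x')|\le\sigma(|x'|).$$
Let $\varphi_i\in C^1(\overline D)$ satisfy $|\nabla\varphi_i(x)-\nabla\varphi_i(y)|\le\sigma(|x-y|)$.

**Theorem B (boundary).** *Assume (D). Let $u_i\in\varphi_i+W_0^{1,G_i}(D)$, and let (1.3) hold for all $U=D\cap B_r(x_0)$ with $x_0\in\overline D$. Suppose that one of the following holds:*

1. *all $F_i$ vanish and $\int_0^1\sigma(r)\,dr/r<\infty$;*
2. *$\varphi_i$ is constant whenever $F_i\not\equiv0$, and $\int_0^1\sqrt{\sigma(r)}\,dr/r<\infty$.*

*Then $\mathbf u$ is Lipschitz on $\overline D$.*

**Theorem C (sharpness).**

*(a) Let $\omega$ be a gauge for which $\omega(r)/r^2$ is nonincreasing and (D) fails. For all $n\ge2$, $m\ge1$, $p>1$ and $\lambda>0$, there is a map $\mathbf u$ on $B_1$ with nonnegative components which is not Lipschitz near $0$, and which satisfies $J_p(\mathbf u;B)\le(1+\omega(r))J_p(\mathbf v;B)$ for all balls $B=B_r(x_0)\Subset B_1$ and all competitors $\mathbf v$.*

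*(b) For $n,m\ge2$ there is a bounded lower semicontinuous $F:\mathbb R^m\to[0,\infty)$ such that $\int_{B_1}|\nabla\mathbf u|^2+F(\mathbf u)$ has a minimizer that is not Lipschitz near $0$.*

*(c) For $m=1$ there is a bounded Borel $F(x,s)\geq 0$ such that $\int_{B_1}|\nabla u|^2+F(x,u)$ has a minimizer that is not Lipschitz near $0$.*

### 1.4. What is new

To my knowledge, the following are new.

1. **The optimal gauge.** Among gauges with $\omega(r)/r^2$ nonincreasing, (D) is necessary and sufficient for the Lipschitz regularity of almost-minimizers of $J_p$. For $\omega\sim|\log r|^{-a}$ the condition is $a>2$.
2. **Sign-changing almost-minimizers with nonquadratic growth.** All $1<p<\infty$ and the whole class (1.1) are covered, with no relation between the growth exponents and the gauge.
3. **Arbitrary bounded potentials.** Scalar almost-minimizers of $\int|\nabla u|^p+F(u)$ are locally Lipschitz for every bounded Borel $F\ge0$. The estimate depends on $F$ only through $\sup F$. By Theorem C(b), the corresponding statement is false for every $m\ge2$.
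4. **The boundary.** Theorem B includes the range $1<p<2$ not covered by [BFS, PSY2], as well as sign-changing data and $C^{1,\mathrm{Dini}}$ domains.

Theorem A also covers almost-minimizers of $\int|\nabla u|^p+q_+\chi_{\{u>0\}}+q_-\chi_{\{u<0\}}$ when $q_\pm\ge0$ are bounded and $q_+-q_-$ has a modulus of continuity satisfying (D). To see this, put $\min(q_+,q_-)\chi_{\{u\ne0\}}$ into $Q$ and the rest into $F$. For $p=2$, [DT] needs no continuity of $q_+-q_-$, and we do not recover that result.

**Method.** We show that an excess decays as long as the slope is large. This dichotomy goes back to Chipot and Evans [CE]; see also [DS, St]. We sum the excess over scales, as in nonlinear potential theory [KM]. Condition (D) is familiar from partial regularity [DGG].

The main point is the choice of excess. We compare $u$ with a field of one-dimensional solutions instead of an affine function. The classical Weierstrass identity then absorbs the potential exactly, up to a null Lagrangian. The coupling term costs only a small multiple of the excess, because $\nabla u_i=0$ a.e. on $\{u_i=0\}$.

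## 2. Preliminaries

In Sections 2–4 we fix one elliptic pair. Constants, including those implicit in $\simeq$, depend only on $n,p_\pm,\nu$ unless stated otherwise. Put
$$\mathcal E(\xi,\eta)=f(\xi)-f(\eta)-Df(\eta)\cdot(\xi-\eta),\qquad V(\xi)=\sqrt{G(|\xi|)}\,\frac\xi{|\xi|},$$
$$G_a(t)=\int_0^t\frac{G'(a+s)}{a+s}\,s\,ds\qquad(a\ge0).$$
Each $G_a$ satisfies (1.1), and $G_a(t)\simeq G(a+t)\,t^2/(a+t)^2$.

The following inequalities are standard. They follow by integrating $D^2f$ and $DV$ along segments; see [DE].
$$\begin{aligned}\mathcal E(\xi,\eta)&\simeq(Df(\xi)-Df(\eta))\cdot(\xi-\eta)\simeq|V(\xi)-V(\eta)|^2\\&\simeq G_{|\eta|}(|\xi-\eta|)\simeq G(|\xi|+|\eta|)\frac{|\xi-\eta|^2}{(|\xi|+|\eta|)^2},\end{aligned}\tag{2.1}$$
$$|Df(\xi)-Df(\eta)|\le C\,G_{|\eta|}'(|\xi-\eta|). \tag{2.2}$$
In particular $f(\xi)\simeq G(|\xi|)$, and
$$|V(t\xi)-V(\xi)|\le C|t-1|\,|V(\xi)|\qquad(\tfrac12\le t\le2). \tag{2.3}$$

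A function $h$ is *$f$-harmonic* if $\operatorname{div}Df(\nabla h)=0$ weakly. If $h$ is the $f$-harmonic replacement of $w$ in $U$, then for every $A\in\mathbb R^n$
$$\int_U\mathcal E(\nabla w,\nabla h)=\int_U\big(f(\nabla w)-f(\nabla h)\big)=\int_U\big(\mathcal E(\nabla w,A)-\mathcal E(\nabla h,A)\big). \tag{2.4}$$

Let $\mathcal M^\pm$ be the Pucci operators with ellipticity constants $\nu^{-1}$ and $\nu$. Inequalities involving them are meant in the viscosity sense. Besides De Giorgi's theorem, we use the following known results, where $\alpha\in(0,1)$ depends only on $n,p_\pm,\nu$.

- **(R1)** If $G$ satisfies (1.1) and $\Phi(x,\xi)\simeq G(|\xi|)$, then minimizers of $\int\Phi(x,\nabla w)$ are continuous, being quasiminimizers of $\int G(|\nabla w|)$ [Li, HHT].
- **(R2)** If $h$ is $f$-harmonic in $B_{1/2}$, then $\|\nabla h\|_{C^\alpha(B_{1/4})}\le C\operatorname{osc}_{B_{1/2}}h$. This is [Li, Theorem 1.7], combined with the invariance of (1.1)–(1.2) under $(f,G)\mapsto(cf(t\,\cdot),cG(t\,\cdot))$.
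- **(R3)** If $w\ge0$ is continuous and $\mathcal M^+(D^2w)\ge0$ in $B_1$, then $\sup_{B_{1/2}}w\le C\int_{B_1}w$ [CC, Theorem 4.8].
- **(R4)** Let $w\in C(\overline{B^+_{1/2}})$ vanish on $\{x_n=0\}$ and satisfy $\mathcal M^-(D^2w)\le0\le\mathcal M^+(D^2w)$. Then there is $c$ with $|c|\le C\|w\|_\infty$ and $|w-cx_n|\le C\|w\|_\infty|x|^{1+\alpha}$ in $B_{1/4}^+$. This is Krylov's estimate; see [SS, Theorem 1.1].
- **(R5)** Let $k:\mathbb R\to\mathbb R$ be bounded and Borel, $\Psi(s)=\int_0^sk$, and $v\in W^{1,1}$. Then $\nabla\Psi(v)=k(v)\nabla v$ a.e. The values of $k$ on a null set $Z$ do not matter, since $\nabla v=0$ a.e. on $v^{-1}(Z)$ [MM].

## 3. Excess decay for $f$-harmonic functions

We treat two cases together.

- In the *interior case*, $U_r=B_r$ and every slope $A\in\mathbb R^n$ is *admissible*.
- In the *boundary case*, $U_r=B_r^+=B_r\cap\{x_n>0\}$, a vector $b\in\mathbb R^{n-1}$ is fixed, and the *admissible* slopes are $A=(b,A_n)$. A function *has flat data* if its trace on $B_r\cap\{x_n=0\}$ is $b\cdot x'+\text{const}$.

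Write $\|X\|_r=\langle|X|^2\rangle_{U_r}^{1/2}$.

**Lemma 3.1.** *Let $h\in W^{1,G}(U_r)$ be $f$-harmonic, with flat data in the boundary case. Let $A$ be admissible and $e=\|V(\nabla h)-V(A)\|_r$. There is an admissible $\bar A$ such that*
$$|V(\bar A)-V(A)|\le Ce,\qquad\|V(\nabla h)-V(\bar A)\|_{\theta r}\le C\theta^{\alpha/2}e\quad(0<\theta\le\tfrac1{16}).$$

*Proof.* By scaling, take $r=1$. Put $S=\langle|\nabla h-A|\rangle_{U_1}$. Let $\ell$ be the affine function of slope $A$ that has the same mean as $h$ in the interior case, or agrees with $h$ on $\{x_n=0\}$ in the boundary case. Poincaré's inequality gives $\int_{U_1}|h-\ell|\le CS$.

*Step 1: $\sup_{U_{1/2}}|h-\ell|\le CS$.*

By (R1), $h$ is continuous in $U_1$. In the boundary case it is also continuous up to the flat boundary. To see this, set
$$\Phi(x,\xi)=\begin{cases}\mathcal E(A+\xi,A),&x_n>0,\\ \mathcal E(A+(-\xi',\xi_n),A),&x_n<0.\end{cases}$$
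The functional $\int_{B_1}\Phi(x,\nabla w)$ is strictly convex and invariant under $w\mapsto-w(x',-x_n)$. Its minimizer with odd data is therefore odd. Hence the odd extension of $h-\ell$ is a minimizer, and (R1) applies with $G_{|A|}$.

Next we show $\mathcal M^+(D^2h)\ge0$ in $U_1$. Otherwise there are a small ball $B_\rho(x_0)$ and a quadratic polynomial $P$ with invertible Hessian such that
$$\mathcal M^+(D^2P)<0,\qquad P(x_0)=h(x_0),\qquad P>h\ \text{ on }\partial B_\rho(x_0).$$
By (1.2), $\operatorname{div}Df(\nabla P)<0$ away from the single critical point of $P$. Since $Df(\nabla P)$ is continuous, $P$ is a weak supersolution in the whole ball. The comparison principle gives $h(x_0)<P(x_0)$, a contradiction. Likewise $\mathcal M^-(D^2h)\le0$.

Both inequalities also hold for $h-\ell$. Now apply (R3) to $(h-\ell)^\pm$, extended by zero to $B_1$ in the boundary case.

*Step 2: there is an affine $\bar\ell$ with admissible slope $\bar A$ such that*
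$$|\bar A-A|\le CS,\qquad|h-\bar\ell|\le CS|x|^{1+\alpha}\ \text{ in }U_{1/8}. \tag{3.1}$$

In the boundary case, apply (R4) to $h-\ell$ and take $\bar\ell=\ell+cx_n$.

In the interior case, let $\bar\ell$ be the first-order Taylor polynomial of $h$ at $0$. It suffices to show that $\|\nabla h-A\|_{C^\alpha(B_{1/8})}\le CS$. By (R2) and Step 1,
$$\|\nabla h\|_{C^\alpha(B_{1/4})}\le C(|A|+S).$$
This is enough when $|A|\le K_0S$, for any fixed $K_0$.

Suppose $|A|>K_0S$. Interpolate between $\sup_{B_{1/2}}|h-\ell|\le C|A|/K_0$ and $[\nabla h]_{C^\alpha(B_{1/4})}\le C|A|$. For $K_0$ large, this gives $|\nabla h-A|\le|A|/2$ in $B_{1/5}$. In that ball, $h-\ell$ and its difference quotients solve linear divergence-form equations with bounded ellipticity ratio. De Giorgi's theorem and Caccioppoli's inequality give, after decreasing $\alpha$,
$$\|\nabla h-A\|_{C^\alpha(B_{1/8})}\le C\|\nabla h-A\|_{L^2(B_{1/6})}\le CS .$$

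*Step 3: conclusion.*

Let $\eta\in C_c^\infty(B_{2\theta})$ be a cutoff equal to $1$ on $B_\theta$, with $|\nabla\eta|\le C/\theta$. Test $\operatorname{div}(Df(\nabla h)-Df(\bar A))=0$ with $\eta^{p_+}(h-\bar\ell)$. By (2.1), (2.2), Young's inequality, (3.1) and convexity,
$$\big\langle G_{|\bar A|}(|\nabla h-\bar A|)\big\rangle_{U_\theta}\le C\big\langle G_{|\bar A|}(|h-\bar\ell|/\theta)\big\rangle_{U_{2\theta}}\le C\theta^\alpha G_{|\bar A|}(S).$$
Since $|\bar A|+S\simeq|A|+S$, we have $G_{|\bar A|}(S)\simeq G_{|A|}(S)$. Jensen's inequality and (2.1) give $G_{|A|}(S)\le Ce^2$. This proves the decay estimate. Finally, $|V(\bar A)-V(A)|^2\le CG_{|A|}(CS)\le Ce^2$. ∎

## 4. The scalar estimate

Let $L>0$, let $F:\mathbb R\to[0,G(L)]$ be Borel, and put
$$\mathcal I(v;U)=\int_Uf(\nabla v)+F(v).$$
Assume that $F\equiv0$ or that (U) holds.

Let $u\in W^{1,G}(U_R)$. No minimality is assumed. In the boundary case, assume that $u$ has flat data, that $|b|\le L$, and that $F\equiv0$ or $b=0$. Define $a(r)=\|V(\nabla u)\|_r$ and the *deficit*
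$$d(r)=\frac1{|U_r|}\Big(\mathcal I(u;U_r)-\inf_{v\in u+W_0^{1,G}(U_r)}\mathcal I(v;U_r)-G(L)\,\big|U_r\cap\{|\nabla u|\le L\}\big|\Big)^+ .$$

**Proposition 4.1.** *There is $\theta=\theta(n,p_\pm,\nu)\in(0,\frac1{16}]$ such that, with $r_k=\theta^kR$,*
$$a(r_k)\le C\Big(a(R)+\sqrt{G(L)}+\sum_{0\le j<k}\sqrt{d(r_j)}\Big)\qquad\text{for all }k\ge0.$$
*If $F\not\equiv0$, the constant $C$ depends also on the function $\delta(\varepsilon)$ in (U).*

### 4.1. The field of one-dimensional solutions

Let $\varepsilon\in(0,\frac12)$, to be fixed below. Take $\delta\le\varepsilon$ from (U), or $\delta=\varepsilon$ if $F\equiv0$. Set $K=2\nu/\delta$ and
$$H(\xi)=Df(\xi)\cdot\xi-f(\xi).$$
Then $DH(\xi)=D^2f(\xi)\xi$. For $A\ne0$ and $\tau\ge1$, (1.2) and the convexity of $G$ give
$$\frac d{d\tau}H(\tau A)=\tau D^2f(\tau A)A\cdot A\ge\nu^{-1}G(|A|). \tag{4.1}$$
Hence there is a unique $\tau_A(s)\ge1$, Borel in $s$, such that
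$$H(\tau_A(s)A)=H(A)+F(s). \tag{4.2}$$
This is the conservation of energy for one-dimensional solutions. It gives the Weierstrass identity
$$f(\xi)+F(s)+H(A)=\mathcal E(\xi,\tau_A(s)A)+Df(\tau_A(s)A)\cdot\xi. \tag{4.3}$$

**Lemma 4.2.** *If $|A|,|\bar A|\ge KL$, then for all $s$ and $\xi$:*

*(a) $1\le\tau_A(s)\le1+\delta$;*

*(b) $\big|\mathcal E(\tau_A(s)\xi,\tau_A(s)A)-\mathcal E(\xi,A)\big|\le\varepsilon\,\mathcal E(\xi,A)$;*

*(c) $|\tau_A(s)-\tau_{\bar A}(s)|\le C\varepsilon\,\dfrac{|A-\bar A|}{|A|+|\bar A|}$.*

*Proof.* If $F\equiv0$, then $\tau_A\equiv1$ and there is nothing to prove. So assume (U).

For $|A|\ge KL/2$, (4.1) gives $\tau_A-1\le\nu G(L)/G(|A|)\le2\nu/K=\delta$. This proves (a).

Part (b) follows from (U) and the formula
$$\mathcal E(\tau\xi,\tau A)=\int_0^1(1-t)\,\tau^2D^2f\big(\tau(A+t(\xi-A))\big)(\xi-A)\cdot(\xi-A)\,dt .$$
The formula remains valid if the segment meets $0$, since $Df$ is continuous and $D^2f$ is locally integrable on lines.

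For (c), fix $s$ and differentiate (4.2) with respect to $A$:
$$\nabla_A\tau=\frac{\big(D^2f(A)-\tau^2D^2f(\tau A)\big)A}{\tau D^2f(\tau A)A\cdot A}.$$
By (U), (1.2) and (4.1), $|\nabla_A\tau|\le\nu^2\varepsilon/|A|$ whenever $|A|\ge KL/2$. If $|A-\bar A|\le|A|/2$, integrate this bound along the segment from $A$ to $\bar A$. Otherwise $|A|+|\bar A|\le5|A-\bar A|$, and (c) follows from (a). ∎

### 4.2. One step of the iteration

For admissible $A$ with $|A|\ge KL$, define the excess
$$e(r,A)=\Big\|V\Big(\frac{\nabla u}{\tau_A(u)}\Big)-V(A)\Big\|_r .$$
Fix an admissible $A_*$ with $|A_*|=KL$, and put $N=|V(A_*)|=\sqrt{G(KL)}$.

**Lemma 4.3.** *One can choose $\theta\le\frac1{16}$ and $\varepsilon$, depending only on $n,p_\pm,\nu$, with the following property. For $r\le R$ and admissible $A$ with $|A|\ge KL$, there is an admissible $A^+$ with $|A^+|\ge KL$ such that one of the following holds:*

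*(i) $e(\theta r,A^+)\le\frac12e(r,A)+C\sqrt{d(r)}$ and $|V(A^+)-V(A)|\le Ce(r,A)$;*

*(ii) $e(\theta r,A^+)\le\frac12e(r,A)+C\sqrt{d(r)}+3N$ and $A^+=A_*$.*

*Proof.* Write $e=e(r,A)$, $d=d(r)$ and $\langle\cdot\rangle=\langle\cdot\rangle_{U_r}$.

*The competitor.* The map $\Theta(s)=\int_0^sdt/\tau_A(t)$ is a bi-Lipschitz bijection of $\mathbb R$. Let $w=\Theta(u)$, let $h$ be the $f$-harmonic replacement of $w$ in $U_r$, and let $v=\Theta^{-1}(h)$. Then $v\in u+W_0^{1,G}(U_r)$. By (R5),
$$\nabla u=\tau_A(u)\nabla w,\qquad\nabla v=\tau_A(v)\nabla h,$$
so $e=\|V(\nabla w)-V(A)\|_r$. In the boundary case $w$ and $h$ have flat data, because $\Theta$ is the identity or $b=0$.

*The comparison estimate.* Let $\Psi(s)=\int_0^sDf(\tau_A(t)A)\,dt$. By (R5),
$$Df(\tau_A(u)A)\cdot\nabla u=\operatorname{div}\Psi(u),$$
and the same holds for $v$. These two divergences have equal integrals over $U_r$, since $u$ and $v$ have the same trace. Thus (4.3) and Lemma 4.2(b) give
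$$\begin{aligned}\frac{\mathcal I(u;U_r)-\mathcal I(v;U_r)}{|U_r|}&=\big\langle\mathcal E(\nabla u,\tau_A(u)A)-\mathcal E(\nabla v,\tau_A(v)A)\big\rangle\\&\ge(1-\varepsilon)\langle\mathcal E(\nabla w,A)\rangle-(1+\varepsilon)\langle\mathcal E(\nabla h,A)\rangle .\end{aligned}$$
By (2.4), $\langle\mathcal E(\nabla h,A)\rangle\le\langle\mathcal E(\nabla w,A)\rangle\le Ce^2$. Using (2.4) again, together with the definition of $d$, we get
$$\langle\mathcal E(\nabla w,\nabla h)\rangle\le C\varepsilon e^2+d+G(L)\langle\chi_{\{|\nabla u|\le L\}}\rangle .$$
Where $|\nabla u|\le L$ we have $|\nabla w|\le L\le|A|/2$. On that set,
$$G(L)\le K^{-1}G(|A|)\le C\varepsilon\,|V(\nabla w)-V(A)|^2 .$$
Therefore
$$\|V(\nabla w)-V(\nabla h)\|_r^2\le C\varepsilon e^2+Cd. \tag{4.4}$$

*Decay.* We have $\|V(\nabla h)-V(A)\|_r\le Ce$. Lemma 3.1 and (4.4) give an admissible $\bar A$ with $|V(\bar A)-V(A)|\le Ce$ and
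$$\bar e:=\|V(\nabla w)-V(\bar A)\|_{\theta r}\le C_1\big(\theta^{\alpha/2}+\theta^{-n/2}\sqrt\varepsilon\big)e+C_1\theta^{-n/2}\sqrt d .$$
Here $C_1$ is independent of $\theta$ and $\varepsilon$. Choose first $\theta$ and then $\varepsilon$ so small that
$$\bar e\le\tfrac18e+C\sqrt d .$$

*Changing the field.* Put $A^+=\bar A$ if $|\bar A|\ge KL$, and $A^+=A_*$ otherwise. Let $\kappa=|A-A^+|/(|A|+|A^+|)\le1$. By Lemma 4.2(a), (c) and (2.3),
$$\Big\|V\Big(\frac{\nabla u}{\tau_{A^+}(u)}\Big)-V(\nabla w)\Big\|_{\theta r}\le C\varepsilon\kappa\,\|V(\nabla w)\|_{\theta r}\le C\varepsilon\kappa\big(\bar e+|V(\bar A)|\big).$$
If $|\bar A|\ge KL$, then (2.1) gives $\kappa|V(\bar A)|\le C|V(\bar A)-V(A)|\le Ce$. Hence
$$e(\theta r,A^+)\le(1+C_2\varepsilon)\bar e+C_2\varepsilon e .$$
If $|\bar A|<KL$, then $|V(\bar A)|\le N$. Hence
$$e(\theta r,A^+)\le(1+C_2\varepsilon)(\bar e+N)+N .$$
The constant $C_2$ does not depend on $\varepsilon$. Requiring also $C_2\varepsilon\le\frac14$ gives (i) in the first case and (ii) in the second. ∎

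### 4.3. Proof of Proposition 4.1

Start from $A_0=A_*$. Let $A_{j+1}$ be the slope that Lemma 4.3 produces from $A_j$ at radius $r_j$. Put $e_j=e(r_j,A_j)$. Fix $k$ and set
$$\Sigma=a(R)+N+\sum_{j<k}\sqrt{d(r_j)} .$$
We have $e_0\le a(R)+N$. In both alternatives, $e_{j+1}\le\frac12e_j+C\sqrt{d(r_j)}+3N$. So $e_j\le C\Sigma$ for all $j\le k$.

Let $l$ be the largest index $l\le k$ with $A_l=A_*$. Every step from $l$ to $k$ is of type (i). Summing these inequalities gives
$$\sum_{j=l}^ke_j\le2e_l+C\Sigma\le C\Sigma,\qquad|V(A_k)|\le N+C\sum_{j=l}^{k}e_j\le C\Sigma .$$
Since $\tau_{A_k}\le2$, we conclude that $a(r_k)\le C(e_k+|V(A_k)|)\le C\Sigma$. Finally, $N\le K^{p_+/2}\sqrt{G(L)}$. ∎

## 5. Proofs of Theorems A and B

From now on, constants may also depend on $m$ and on (U). Put $W=\Lambda+\sum_jG_j(|\nabla u_j|)$.

Let $U\subset B_r(x_0)$ be a set on which (1.3) holds. For every competitor $\mathbf v$,
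$$\mathcal J(\mathbf u;U)-\mathcal J(\mathbf v;U)\le C\omega(r)\int_UW.$$
This is trivial if $\mathcal J(\mathbf v;U)\ge\mathcal J(\mathbf u;U)$, and follows from (1.3) otherwise.

Now change only the $i$-th component, from $u_i$ to $v$. By monotonicity, $Q$ can increase only where $u_i=0\ne v$. Freezing $F_i$ at $x_0$ therefore gives
$$\begin{aligned}&\int_U\big(f_i(\nabla u_i)+F_i(x_0,u_i)\big)-\int_U\big(f_i(\nabla v)+F_i(x_0,v)\big)\\&\qquad\le\Lambda\,\big|U\cap\{u_i=0\ne v\}\big|+C\omega(r)\int_UW .\end{aligned}\tag{5.1}$$

We also use the following bound, valid for nondecreasing $g\ge0$ and $\theta\le\frac12$:
$$\sum_{j\ge0}g(\theta^jr)\le\frac1{\log2}\int_0^{2r}g(t)\,\frac{dt}t. \tag{5.2}$$

### Proof of Theorem A

Fix $x_0\in B_{R/2}$. Put $r_k=\theta^kR/2$ and $M_k=\langle W\rangle_{B_{r_k}(x_0)}^{1/2}$.

Apply Proposition 4.1 to $u_i$ on $B_{R/2}(x_0)$, with $F=F_i(x_0,\cdot)$ and $G_i(L)=\Lambda$. Since $\nabla u_i=0$ a.e. on $\{u_i=0\}$, (5.1) gives $d(r_j)\le C\omega(r_j)M_j^2$. Summing over $i$ yields
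$$M_k\le C_3M_0+C_3\sum_{j<k}\sqrt{\omega(r_j)}\,M_j .$$
By (D) and (5.2), we can choose $R_0$ so that $C_3\sum_j\sqrt{\omega(r_j)}\le\frac12$. Induction then gives $M_k\le2C_3M_0$ for all $k$. At a Lebesgue point $x_0$ of $W$, it follows that $W(x_0)\le C\langle W\rangle_{B_R}$. ∎

### Proof of Theorem B

Choose $L\ge1+\max_i\|\nabla\varphi_i\|_\infty$ with $G_i(L)\ge4\Lambda$ for all $i$. Fix $z\in\partial D$ and use the coordinates of Section 1.3, so that $z=0$. Our assumptions on $f_i$ are invariant under rotations. Put
$$M(r)^2=r^{-n}\int_{D\cap B_r}\sum_jG_j(|\nabla u_j|+L).$$
All radii below are small, uniformly in $z$. We write $s=\sigma(2r)$, which is then small too.

*Step 1: flattening.* The map $\Phi(y)=y+\gamma(y')e_n$ preserves volume, and
$$D\cap B_{r/2}\subset\Phi(B_r^+)\subset D\cap B_{2r}.$$
Fix $i$ and drop it from the notation. Put
$$\psi(y)=\varphi(\Phi(y))-\varphi(0)-\nabla\varphi(0)\cdot y,\qquad\tilde u=u\circ\Phi-\psi,\qquad P=(D\Phi)^{-T}.$$
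Then $\tilde u$ has flat data with $|b|\le L$, and $b=0$ if $\varphi$ is constant. On $B_r^+$,
$$(\nabla u)\circ\Phi=P(\nabla\tilde u+\nabla\psi),\qquad|P-\mathrm{Id}|\le s,\qquad|\nabla\psi|\le sL .$$
Define
$$\rho(y,\xi)=f\big(P(y)(\xi+\nabla\psi(y))\big)-f(\xi),\qquad E=B_r^+\cap\{|\nabla\tilde u|\le L\}.$$
Almost everywhere on $B_r^+\cap\{u\circ\Phi=0\}$ we have $\nabla\tilde u=-\nabla\psi$. So that set lies in $E$, up to a null set.

Let $\tilde v\in\tilde u+W_0^{1,G}(B_r^+)$. Apply (5.1) on $D\cap B_{2r}$ to $(\tilde v+\psi)\circ\Phi^{-1}$, extended by $u$. With $F=F_i(0,\cdot)$ this gives
$$\begin{aligned}\mathcal I(\tilde u;B_r^+)-\mathcal I(\tilde v;B_r^+)\le{}&\tfrac14G(L)|E|+C\omega(2r)\,r^nM(2r)^2\\&+\int_{B_r^+}|\rho(y,\nabla\tilde u)-\rho(y,\nabla\tilde v)| .\end{aligned}\tag{5.3}$$

*Step 2: the flattening error.* Since $|P(\xi+\nabla\psi)-\xi|\le s|\xi|+2sL$, we have
$$|\rho(y,\xi)|\le Cs\,G(|\xi|+L). \tag{5.4}$$
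We claim that, with $t=\max(|\xi|,|\eta|)$,
$$|\rho(y,\xi)-\rho(y,\eta)|\le\tfrac12\mathcal E(\xi,\eta)+Cs^2G(t)+\tfrac14G(L)\chi_{\{t\le L\}} . \tag{5.5}$$
For $t\le L$ this follows from (5.4), because $s$ is small. For $t>L$ it suffices, by (2.1) and Young's inequality, to prove
$$|\rho(y,\xi)-\rho(y,\eta)|\le Cs\,G(t)\,|\xi-\eta|/t .$$
If $|\xi-\eta|\ge t/2$, this again follows from (5.4). Otherwise each point $\zeta$ of the segment $[\xi,\eta]$ satisfies $t/2\le|\zeta|\le t$ and $|P(\zeta+\nabla\psi)-\zeta|\le3st\le t/4$. Then (1.2) gives
$$|D_\zeta\rho|=\big|P^TDf(P(\zeta+\nabla\psi))-Df(\zeta)\big|\le Cs\,G(t)/t ,$$
which proves the claim.

*Step 3: the deficit of $\tilde u$.* Suppose first that $F_i\equiv0$. Take $\tilde v$ to be the $f$-harmonic replacement of $\tilde u$, which attains the infimum in the definition of $d(r)$. By (2.4), the left side of (5.3) equals $X=\int_{B_r^+}\mathcal E(\nabla\tilde u,\nabla\tilde v)$. Also $\int_{B_r^+} G(|\nabla\tilde v|)\le Cr^nM(2r)^2$. So (5.3) and (5.5) give
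$$X\le\tfrac12X+\tfrac12G(L)|E|+C\big(\omega(2r)+s^2\big)r^nM(2r)^2 .$$
Hence $d(r)\le C(\omega(2r)+s^2)M(2r)^2$.

If $F_i\not\equiv0$, it suffices to consider competitors with $\mathcal I(\tilde v;B_r^+)\le\mathcal I(\tilde u;B_r^+)$. These satisfy the same energy bound. Then (5.3) and (5.4) give $d(r)\le C(\omega(2r)+s)M(2r)^2$.

Thus, for every component,
$$\sqrt{d(r)}\le C\,g(2r)\,M(2r),$$
where $g=\sqrt\omega+\sigma$ under hypothesis 1 and $g=\sqrt\omega+\sqrt\sigma$ under hypothesis 2. In both cases $\int_0^1g(t)\,dt/t<\infty$.

*Step 4: conclusion.* Put $r_k=\theta^kR$ and $M_k=M(2r_k)$. Since $2r_{k+1}\le r_k/2$, we have $D\cap B_{2r_{k+1}}\subset\Phi(B_{r_k}^+)$. Proposition 4.1, summed over the components, gives
$$M_{k+1}\le CM_0+C\sum_{j<k}g(2r_j)M_j .$$
Fix $R\le R_0$ small, independently of $z$. By (5.2) and induction, $M_k\le CM_0$ for all $k$. Hence $r^{-n}\int_{D\cap B_r(z)}W$ is bounded uniformly for $z\in\partial D$ and $r\le2R$.

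Let $x\in D$ and $\varrho=\operatorname{dist}(x,\partial D)$. If $\varrho\le R$, apply Theorem A on $B_{\varrho/2}(x)\subset D\cap B_{2\varrho}(z)$, where $z$ is a nearest boundary point. If $\varrho>R$, apply it on $B_{R/2}(x)$. This shows that $W\in L^\infty(D)$. Since $D$ is a bounded Lipschitz domain, $\mathbf u$ is Lipschitz on $\overline D$. ∎

## 6. Proof of Theorem C

### (a) Condition (D) is necessary

Replacing $\omega$ by $\min(\omega,1)$, we may assume $\omega\le1$. Then $s=\sqrt\omega$ is locally Lipschitz on $(0,\infty)$, with $0\le rs'\le s\le1$.

Choose $N$ with $(p-1)(N/2)^p\ge\lambda$. For small $c>0$, put
$$\mu(r)=N\exp\Big(c\int_r^1s(t)\frac{dt}t\Big),\qquad u(x)=2N+x_1\mu(|x|),\qquad\mathbf u=(u,0,\dots,0).$$
Since $N\le\mu(r)\le Nr^{-c}$, we have $u>0$. Since (D) fails, $\mu(r)\to\infty$ as $r\to0$, so $u$ is not Lipschitz near $0$. With $r=|x|$,
$$|\nabla u-\mu e_1|\le cs\mu,\qquad|D^2u|\le Ccs\mu/r. \tag{6.1}$$
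In particular $u\in W^{1,p}(B_1)$. The constants $C$ in this proof do not depend on $c$.

Let $B=B_\rho(x_0)\Subset B_1$, let $\mathbf v$ be a competitor, and let $\mathcal E$ correspond to $f=|\cdot|^p$. If $|A|\ge N/2$, then $\mathcal E(\nabla v_1,A)=(p-1)|A|^p\ge\lambda$ a.e. on $\{v_1=0\}$. Hence
$$J_p(\mathbf u;B)-J_p(\mathbf v;B)\le\int_B\Big(\mathcal E(\nabla u,A)-\mathcal E(\nabla v_1,A)+\lambda\chi_{\{v_1=0\}}\Big)\le\int_B\mathcal E(\nabla u,A).$$
Put $q=\max(p,2)$ and $z=|\nabla u-A|/|A|$. By (2.1), $\mathcal E(\nabla u,A)\le C|A|^p(z^2+z^q)$. We choose $A$ according to the position of $B$.

If $|x_0|\ge2\rho$, take $A=\nabla u(x_0)$. On $B$ we have $\mu\simeq|A|$ and $s(r)/r\le s(\rho)/\rho$. So (6.1) gives $z\le Ccs(\rho)$.

If $|x_0|<2\rho$, take $A=\mu(\rho)e_1$. On $B$ we have $r<3\rho$, so
$$s(r)\le3s(\rho),\qquad\big|\log(\mu(r)/\mu(\rho))\big|\le3cs(\rho)\,|\log(r/\rho)|.$$
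For $c\le1/(6q)$ it follows that
$$z\le Ccs(\rho)\big(1+|\log(r/\rho)|\big)(3\rho/r)^{3c}\le Ccs(\rho)(3\rho/r)^{1/q}.$$

In both cases $|A|\ge N/2$, $\langle z^2+z^q\rangle_B\le Cc^2\omega(\rho)$, and $|A|\le C|\nabla u|$ on $B$. For $c$ small we obtain
$$J_p(\mathbf u;B)-J_p(\mathbf v;B)\le\tfrac12\omega(\rho)J_p(\mathbf u;B).$$
Since $(1-\omega/2)^{-1}\le1+\omega$ for $\omega\le1$, this proves (a). ∎

### (b) A bounded potential coupling two components

It suffices to treat $n=m=2$. For the general case, add zero components on which $F$ does not depend, add dummy variables, and use Fubini's theorem. The determinant serves below as a null Lagrangian, as in the examples of [St].

*Construction.* Let $\beta(t)=1-\cos t$ for $t\ge0$ and $\beta(t)=0$ for $t\le0$. Let $\mu=2$ for $t\le0$, and for $t\ge0$ solve
$$\dot\mu=\mu-\sqrt{\mu^2-\dot\beta}=\frac{\dot\beta}{\mu+\sqrt{\mu^2-\dot\beta}} .$$
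Then $2\mu\dot\mu=\dot\beta+\dot\mu^2$, so
$$k:=\mu^2-\beta=4+\int_0^t\dot\mu^2 .$$
Thus $\mu\ge2$ and $|\dot\mu|\le\frac12$, and the solution is global.

If $\int_0^\infty\dot\mu^2$ were finite, $\mu$ would be bounded. Then $|\dot\mu|\ge c|\sin t|$ for some $c>0$, a contradiction. Hence $\mu(t)\to\infty$ as $t\to\infty$.

Put
$$\mathbf u(x)=\mu(t)\,x,\qquad t=-\log|x| .$$
This map lies in $W^{1,2}(B_1)$ and is not Lipschitz near $0$. Its tangential stretch is $\mu\ge2$, and its radial stretch is $\mu-\dot\mu=\sqrt{\mu^2-\dot\beta}\ge\sqrt3$. So it is a homeomorphism of $\mathbb R^2$ with Lipschitz inverse, and a $C^1$ diffeomorphism away from $0$.

Define $F$ by $F(0)=0$ and
$$F(\mathbf u(x))=1+2\beta(t)-\dot\beta(t)\qquad(x\ne0).$$
Then $F$ is radial and lower semicontinuous, with values in $[0,6]$.

*Minimality.* Let $\mathbf v\in\mathbf u+W_0^{1,2}(B_1;\mathbb R^2)$. Put
$$\zeta=\mathbf u^{-1}\circ\mathbf v\in x+W_0^{1,2}(B_1;\mathbb R^2),\qquad X=D\zeta,\qquad Z=X-\mathrm{Id}.$$
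Where $\zeta\ne0$, write $e=\zeta/|\zeta|$ and evaluate $\mu,\beta,\dot\beta,k$ at $t=-\log|\zeta|$. Almost everywhere on that set,
$$|D\mathbf v|^2=\mu^2|X|^2-\dot\beta|X^Te|^2,\qquad\operatorname{div}(\beta\zeta)=\beta\operatorname{tr}X-\dot\beta\,e\cdot Xe .$$
We also have the algebraic identities
$$|X^Te|^2=2e\cdot Xe-1+|Z^Te|^2,\qquad\det Z=\det X-\operatorname{tr}X+1 .$$
Combining these gives
$$\begin{aligned}|D\mathbf v|^2+F(\mathbf v)-1={}&\mu^2\big(|X|^2-2\det X\big)+2k\det X+2\operatorname{div}(\beta\zeta)\\&+2\beta\det Z-\dot\beta|Z^Te|^2 .\end{aligned}$$
Now use $|2\det Y|\le|Y|^2$ for every $2\times2$ matrix $Y$, together with $\mu\ge2$, $0\le\beta\le2$ and $|\dot\beta|\le1$. We obtain
$$|D\mathbf v|^2+F(\mathbf v)-1\ge4\big(|X|^2-2\det X\big)-3|Z|^2+2k\det X+2\operatorname{div}(\beta\zeta), \tag{6.2}$$
with equality when $\mathbf v=\mathbf u$. Almost everywhere on $\{\zeta=0\}$ we have $X=0$. Setting $k\det X=0$ there, (6.2) reads $-1\ge-6$, so it holds a.e. in $B_1$.

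We integrate (6.2) term by term. The map $y\mapsto\beta(-\log|y|)\,y$ is Lipschitz and vanishes on $\partial B_1$, so the divergence integrates to zero.

For bounded continuous $\phi$, the degree formula and smooth approximation give
$$\int_{B_1}\phi(\zeta)\det X=\int_{B_1}\phi .$$
Taking $\phi=1$ yields $\int_{B_1}(|X|^2-2\det X)=\int_{B_1}|Z|^2$. Next take $\phi(y)=\min(k(-\log|y|),j)$ and let $j\to\infty$. Dominated convergence applies because $k|\det X|\le\mu^2|X|^2\le\frac43|D\mathbf v|^2$. Hence $\int_{B_1} k\det X$ does not depend on $\mathbf v$.

Therefore
$$\int_{B_1}|D\mathbf v|^2+F(\mathbf v)\ \ge\ \int_{B_1}\big(|D\mathbf u|^2+F(\mathbf u)\big)+\int_{B_1}|Z|^2 ,$$
and $\mathbf u$ is the unique minimizer with its boundary values. ∎

### (c) Some continuity of $F$ in $x$ is needed

Let $u=\frac12x_1\log|x|$ and $F(x,s)=\chi_{\{s\ne u(x)\}}$. In the sense of distributions, $\Delta u=\operatorname{div}Y$, where
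$$Y=\frac n{2(n-1)}\frac{x_1x}{|x|^2},\qquad|Y|\le1 .$$
For $\psi\in W_0^{1,2}(B_1)$,
$$\int_{B_1}\big(|\nabla(u+\psi)|^2-|\nabla u|^2\big)=\int_{\{\psi\ne0\}}\big(|\nabla\psi|^2+2Y\cdot\nabla\psi\big)\ge-|\{\psi\ne0\}| .$$
The potential term increases by exactly $|\{\psi\neq0\}|$. So $u$ is a minimizer, and it is not Lipschitz near $0$. ∎
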